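\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Higher Derived Brackets by Induction\\ on the Number of Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Th.~Voronov proved that, for an odd derivation $D$ of a suitably split
Lie superalgebra, the Jacobiators of the higher derived brackets of $D$
are the higher derived brackets of $D^2$. We prove this by a short
induction: the identity with $n+1$ arguments is the first-order
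variation of the identity with $n$ arguments when an inner derivation
is added to $D$. The same perturbation turns Voronov's second theorem,
on the $L_\infty$-structure of the cocylinder, into a corollary of the
first. The proofs use only the definitions and hold over any
commutative ring.
\end{abstract}

\section{Introduction}

Suppose that a Lie superalgebra is a direct sum $L=K\oplus V$ of a
subalgebra $K$ and an Abelian subalgebra $V$. Voronov attached a
sequence of symmetric operations on $V$, the higher derived brackets,
first to an element of $L$~\cite{V1} and then to a derivation $D$ of
$L$~\cite{V2}. The main theorem of~\cite{V2} concerns an odd $D$ with
$D(K)\subset K$. It identifies the Jacobiators of its brackets with the
brackets of $D^2$, so that $V$ is an $L_\infty$-algebra when $D^2=0$.

Several proofs are available. The one in~\cite{V2} passes to coinciding
even arguments $\xi$, commutes $D$ with the powers of $\ad\xi$, and
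evaluates sums of binomial coefficients. Akman and Ionescu~\cite{AI}
deduced the case of derivations from the case of elements by changing
the ambient algebra. Bandiera~\cite{Ba} used homotopy transfer, and
Bordemann~\cite{Bo} used modules over the universal enveloping algebra;
these two methods also cover non-Abelian $V$. For a textbook account of
derived brackets see~\cite{M}. The shortest route known to us is the
reduction to elements. One adjoins $D$ to $L$ and then follows
\cite{V1}: pass to coinciding arguments, write the Jacobiator as a
binomial sum, pair its terms by a distributive law for the projector
onto $V$, and collect the result by the Leibniz formula for
$(\ad\xi)^n$.

The proof in Section~\ref{secjac} needs none of these steps. We never
evaluate a Jacobiator with more than one argument. Instead we observe
that for an even $\xi\in V$ the derivation
\[
E=D+\ad(D\xi-PD\xi),
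\]
where $P$ is the projector onto $V$, again satisfies the hypothesis of
the theorem. To first order in $\xi$, the $n$-th identity for $E$ is
the sum of the $n$-th and the $(n+1)$-st identities for $D$. Everything
therefore follows from the case $n=1$, which is immediate.

The second main theorem of~\cite{V2} extends the $L_\infty$-structure
to $\Pi L\oplus V$, and is proved there by two further binomial
computations. In Section~\ref{seccoc} we read it off from the first
theorem, applied to a perturbation of $D$ of the same kind. We allow
$D^2\neq0$, a possibility raised at the end of \cite[Section~4]{V2}.
Section~\ref{secdisc} recovers the remaining theorem of~\cite{V2} and
the main theorem of~\cite{V1}.

The ingredients have a history. Auxiliary constants are used
in~\cite{V1,V2}, and the case $n=1$ is noted in~\cite{V2}. Absorbing
the first argument of a bracket into its generator is a standard
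recursion for Koszul brackets; see~\cite{AI,Be}. The passage from $D$
to $D+\ad(D\xi)$ is an infinitesimal gauge transformation, and gauge
transformations and twistings of derived brackets are studied
in~\cite{CS,FZ,LST}, where Voronov's theorems are taken as known. What
we add is the use of this transformation, corrected so as to preserve
$K$, to prove the theorems themselves.

\textit{Terminology and notation.} Scalars form a commutative superring
$\Lambda$ with unit, for instance a field. Everything is
$\mathbb Z_2$-graded and subject to the sign rule. Elements and maps
are homogeneous, $\tilde x$ is the parity of $x$, and the parity
reversion $\Pi$ is treated as an odd symbol. From a Lie bracket we
require only that it be antisymmetric and that each
$\ad x=[x,\,\cdot\,]$ be a derivation. To \emph{adjoin a constant} $\e$
of a given parity is to extend scalars to
$\Lambda[\e]=\Lambda\oplus\e\Lambda$, where $\e^2=0$. A module $M$
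becomes $M\oplus\e M$, multilinear maps extend to it, and multilinear
identities remain true. In particular, all our hypotheses survive this
operation.

\section{Jacobiators of Higher Derived Brackets}\label{secjac}

Throughout, $L=K\oplus V$ with $[K,K]\subset K$ and $[V,V]=0$, and $P$
is the projector with image $V$ and kernel $K$. A boldface letter such
as $\ba=(a_1,\dots,a_n)$ always denotes a \emph{non-empty} list of
elements of $V$.

\begin{definition}[\cite{V2}]
The \emph{higher derived brackets} of a derivation $D$ of $L$ are
\[
\{\ba\}_D=P[\dots[[Da_1,a_2],a_3],\dots,a_n],\qquad n\geqslant1 .
\]
\end{definition}

They are linear in $D$ and have the parity of $D$. They are also
symmetric. Indeed, for $a,b\in V$ the equality $D[a,b]=0$ reads
$[Da,b]=(-1)^{\tilde a\tilde b}[Db,a]$. This exchanges the first two
arguments, and the same equality for inner derivations exchanges any
later adjacent pair.

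We shall use three rules, where $b\in V$ and $x\in L$:
\begin{equation}\label{rules}
\{\ba\}_{\ad b}=0,\qquad
\{\ba\}_{\ad(Db)}=\{b,\ba\}_D,\qquad
[D,\ad x]=\ad(Dx).
\end{equation}
The first holds because $V$ is Abelian, the second is the definition of
the brackets, and the third is the definition of a derivation.

\begin{definition}\label{defjac}
The \emph{Jacobiators} of a sequence of odd symmetric brackets with
$1,2,3,\dots$ arguments are
\[
J(a_1,\dots,a_n)=\sum_{\varnothing\neq I\subset\{1,\dots,n\}}
\pm\,\{\{a_I\},a_{I'}\}.
\]
Here $I'$ is the complement of $I$, possibly empty; $a_I$ and $a_{I'}$
are the corresponding sublists; and $\pm$ is the sign that the sign rule
assigns to the reordering of $(a_1,\dots,a_n)$ as $(a_I,a_{I'})$. If
all Jacobiators are zero, the brackets form an
\emph{$L_\infty$-algebra} (\cite{LS}, in the conventions of~\cite{V2}).
\end{definition}

Jacobiators are even, multilinear and symmetric. Those of the brackets
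of an odd derivation $D$ are denoted by $J_D$.

\begin{theorem}[{Voronov \cite[Theorem 1]{V2}}]\label{main}
If $D$ is an odd derivation of $L$ and $D(K)\subset K$, then for every
$n\geqslant1$ and all $a_1,\dots,a_n\in V$
\[
J_D(a_1,\dots,a_n)=\{a_1,\dots,a_n\}_{D^2}.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, for all $\Lambda$, $L$ and $D$ at once. Braces
without a subscript refer to $D$. Since $D(K)\subset K$, we have
$PDP=PD$, so $J_D(a)=PDPDa=PD^2a$. This is the case $n=1$.

Assume the theorem for $n$ arguments, and take $a_0\in V$ and
$\ba=(a_1,\dots,a_n)$. Adjoin a constant $\e$ of the same parity as
$a_0$, so that $\xi=\e a_0$ is even. Put
\[
k=D\xi-\{\xi\},\qquad E=D+\ad k .
\]
As $k=(1-P)D\xi$ lies in the subalgebra $K$, the odd derivation $E$
preserves $K$.

By~\eqref{rules}, $\{\bb\}_E=\{\bb\}+\{\xi,\bb\}$ for every list $\bb$.
Because $\e^2=0$ and $\xi$ is even, for $I\neq\varnothing$ this gives
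\[
\{\{a_I\}_E,a_{I'}\}_E=
\{\{a_I\},a_{I'}\}+\{\{\xi,a_I\},a_{I'}\}+\{\{a_I\},\xi,a_{I'}\}.
\]
Sum over $I$ with the signs of Definition~\ref{defjac}, which the even
$\xi$ does not affect. The last two summands produce each term of
$J_D(\xi,\ba)$ once, except the term in which $\xi$ is alone in the
inner bracket. Thus
\begin{equation}\label{left}
J_E(\ba)=J_D(\ba)+J_D(\xi,\ba)-\{\{\xi\},\ba\}.
\end{equation}
On the other hand, $(\ad k)^2=0$, so
$E^2=D^2+\ad(Dk)=D^2+\ad(D^2\xi)-\ad(D\{\xi\})$. By~\eqref{rules},
\begin{equation}\label{right}
\{\ba\}_{E^2}=\{\ba\}_{D^2}+\{\xi,\ba\}_{D^2}-\{\{\xi\},\ba\}.
\end{equation}
Subtract~\eqref{right} from~\eqref{left} and use the inductive
hypothesis for $E$ and for $D$. What remains is
$J_D(\xi,\ba)=\{\xi,\ba\}_{D^2}$. The coefficient of $\e$ in this
equality is the assertion for $a_0,a_1,\dots,a_n$.
\end{proof}

\begin{corollary}
If the brackets of $D^2$ with more than $r$ arguments vanish, so do the
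Jacobiators $J_D$ with more than $r$ arguments. If $D^2(V)=0$, the
brackets of $D$ form an $L_\infty$-algebra.
\end{corollary}

\section{Examples}

The two examples below illustrate the inductive step.

\begin{example}
For $n=1$ the hypothesis used is $PEPEa=PE^2a$. Its terms containing
$\e$ are
\[
\{\{\xi,a\}\}+\{\{a\},\xi\}=\{\xi,a\}_{D^2}-\{\{\xi\},a\}.
\]
When $D^2=0$, this is the Leibniz rule for the unary bracket with
respect to the binary one.
\end{example}

\begin{example}\label{exvect}
Over a field of characteristic zero, let $L=\Vect V$ be the algebra of
formal vector fields on $V$. As in~\cite{V1}, identify $V$ with the
constant fields, and let $K$ consist of the fields vanishing at the
origin. Let $D=\ad Q$ for an odd $Q\in K$. Up to sign, the brackets of
$D$ are the partial derivatives of $Q$ at the origin. Here
$E=\ad Q'$, where
\[
Q'=Q+[Q,\xi]-[Q,\xi](0).
\]
So $Q'$ is an infinitesimal translate of $Q$ with its constant term
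removed. The induction reflects the fact that a derivative of order
$n+1$ is the variation of a derivative of order $n$ under translation.
\end{example}

\section{The Cocylinder}\label{seccoc}

Let $D$ be an odd derivation preserving $K$. Voronov~\cite{V2} extends
its brackets to odd symmetric brackets on $\Pi L\oplus V$ by
\begin{equation}\label{ext}
\begin{aligned}
\{\Pi x\}&=-\Pi Dx+Px, &\qquad
\{\Pi x,\Pi y\}&=(-1)^{\tilde x}\,\Pi[x,y],\\
\{\ba\}&=\{\ba\}_D, &
\{\Pi x,\ba\}&=\{\ba\}_{\ad x}.
\end{aligned}
\end{equation}
Any bracket that is not obtained from these by symmetry is zero. We
write $J$ for the Jacobiators of~\eqref{ext}.

\begin{theorem}\label{cocyl}
We have $J(\ba)=\{\ba\}_{D^2}$ and $J(\Pi x)=\Pi D^2x$. Every Jacobiator
with at least two arguments, one of which lies in $\Pi L$, is zero. In
particular, if $D^2=0$, then $\Pi L\oplus V$ is an $L_\infty$-algebra.
\end{theorem}

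The last sentence is \cite[Theorem~2]{V2}. We use the perturbation of
Section~\ref{secjac} with arbitrary odd elements of $L$ in place of
$D\xi$.

\begin{proof}
The formula for $J(\ba)$ is Theorem~\ref{main}. In the other cases we
may, by multilinearity, multiply each argument from $\Pi L$ by a new
constant of its own so as to make it even. So let $x\in\e L$ and
$y\in\delta L$ be odd, where $\e$ and $\delta$ are adjoined constants,
and put $k=x-Px$ and $l=y-Py$. Then $k,l\in K$, and
\begin{equation}\label{kl}
Dk=Dx-DPx,\qquad [k,l]=[x,y]-[y,Px]-[x,Py].
\end{equation}

\emph{One or two arguments in $\Pi L$, and some in $V$.} The odd
derivation $E=D+\ad k+\ad l$ preserves $K$. By~\eqref{rules},
\[
\{\bb\}_E=\{\bb\}+\{\Pi x,\bb\}+\{\Pi y,\bb\},\qquad
E^2=D^2+\ad\bigl(Dk+Dl+[k,l]\bigr).
\]
Theorem~\ref{main} gives $J_E(\ba)=\{\ba\}_{E^2}$. Take the components
of this equality in $\e V$ and in $\e\delta V$. On the left we obtain
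those terms of $J(\Pi x,\ba)$, respectively $J(\Pi x,\Pi y,\ba)$, whose
inner bracket contains some $a_i$. (Such a term is zero if $\Pi x$ and
$\Pi y$ are both inside or both outside the inner bracket.) Adding the
missing terms, we get
\begin{align*}
J(\Pi x,\ba)&=\{\ba\}_{\ad(Dk)}+\{\{\Pi x\},\ba\},\\
J(\Pi x,\Pi y,\ba)&=\{\ba\}_{\ad[k,l]}+\{\{\Pi x,\Pi y\},\ba\}\\
&\qquad+\{\{\Pi x\},\Pi y,\ba\}+\{\{\Pi y\},\Pi x,\ba\}.
\end{align*}
By~\eqref{ext} and~\eqref{rules}, the right-hand sides equal
$\{\ba\}_{\ad w}$ with, respectively,
\[
w=Dk-Dx+DPx,\qquad w=[k,l]-[x,y]+[y,Px]+[x,Py].
\]
In both cases $w=0$ by~\eqref{kl}.

\emph{One or two arguments in $\Pi L$, and none in $V$.} From
\eqref{ext} and~\eqref{kl},
\begin{align*}
J(\Pi x)&=\Pi D^2x-PDk=\Pi D^2x,\\
J(\Pi x,\Pi y)&=\Pi\bigl(D[x,y]-[Dx,y]-[Dy,x]\bigr)-P[k,l]=0,
\end{align*}
since $D$ is a derivation and $Dk,\,[k,l]\in K$.

\emph{Three or more arguments in $\Pi L$.} A non-zero bracket with two
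entries in $\Pi L$ has no further entries. So in a non-zero term of $J$
at most one of these arguments is outside the inner bracket. The inner
bracket must then be of the form $\{\Pi x,\Pi y\}$. It lies in $\Pi L$,
so the outer bracket is binary too. This leaves only
\[
J(\Pi x,\Pi y,\Pi z)=-\Pi\bigl([[x,y],z]+[[y,z],x]+[[z,x],y]\bigr)
\]
with $x,y,z$ odd, which is zero by the Jacobi identity in $L$.
\end{proof}

\begin{corollary}[\cite{V2}]
If $D^2=0$, the inclusion $\Pi K\to\Pi L$ factors into the
bracket-preserving maps
$\Pi K\xrightarrow{\,j\,}\Pi L\oplus V\xrightarrow{\,p\,}\Pi L$, where
$j$ is an injective quasi-isomorphism and $p$ is surjective. The kernel
of $p$ is $V$ with the derived brackets of $D$.
\end{corollary}

\begin{proof}
By~\eqref{ext}, the inclusion $j$ and the projection $p$ preserve the
brackets. The cokernel of $j$ is $\Pi V\oplus V$ with the differential
$(\Pi a,b)\mapsto(-\Pi PDa,\,a+PDb)$. This is the cone of the identity
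map of $(V,PD)$, so it is acyclic.
\end{proof}

\section{Consequences and Discussion}\label{secdisc}

As Voronov observed, Theorem~\ref{main} has a bilinear form. For two
derivations of any parities put, in the notation of
Definition~\ref{defjac},
\[
J_{D_1,D_2}(\ba)=\sum_{I\neq\varnothing}
\pm\,\{\{a_I\}_{D_2},a_{I'}\}_{D_1}.
\]

\begin{theorem}[{cf.\ \cite[Theorem 3]{V2}}]\label{hom}
If the derivations $D_1$ and $D_2$ preserve $K$, then
\[
J_{D_1,D_2}(\ba)-(-1)^{\tilde D_1\tilde D_2}J_{D_2,D_1}(\ba)
=\{\ba\}_{[D_1,D_2]}.
\]
\end{theorem}

\begin{proof}
We argue as in~\cite{V2}. Adjoin constants $\e_1,\e_2$ for which
$E=\e_1D_1+\e_2D_2$ is odd, and let
$c=(-1)^{\tilde D_1\tilde\e_2}\e_1\e_2$. By the sign rule,
$E^2=c\,[D_1,D_2]$, and $J_E(\ba)$ is $c$ times the left-hand side
above. Now apply Theorem~\ref{main} to $E$.
\end{proof}

Over a field of characteristic zero, let $Q_D$ be the formal vector
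field on $V$ that vanishes at the origin and has the same brackets as
$D$, in the sense of Example~\ref{exvect}. Applying Theorem~\ref{hom}
both in $L$ and in $\Vect V$, we see that $[Q_{D_1},Q_{D_2}]$ and
$Q_{[D_1,D_2]}$ have the same brackets, and hence coincide. Thus
$D\mapsto Q_D$ is a homomorphism on the Lie superalgebra of derivations
preserving $K$, which is the form the statement takes in~\cite{V2}.

The theorem of~\cite{V1}, which allows a bracket with no arguments, is
also a consequence. Let $D=D_0+\ad q$, where $D_0$ is an odd derivation
preserving $K$ and $q\in V$ is odd. Then $D$ and $D_0$ have the same
brackets, and $D^2$ agrees with $D_0^2+\ad(D_0q)$ on $V$. By
Theorem~\ref{main} for $D_0$ and by~\eqref{rules},
\[
\{\ba\}_{D^2}=J_D(\ba)+\{q,\ba\}_D .
\]
The right-hand side is the Jacobiator with the term $I=\varnothing$
included, if the $0$-ary bracket is taken to be $q$. Now let $2$ be
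invertible, let $\Delta\in L$ be odd, and put
$\Delta^2=\frac12[\Delta,\Delta]$. The choice $q=P\Delta$,
$D_0=\ad(\Delta-q)$ gives \cite[Theorem~1]{V1} for $n\geqslant1$. Its
case $n=0$, namely $P[\Delta,q]=P\Delta^2$, is the equality
$P[\Delta-q,\Delta-q]=0$.

The commutativity of $V$ enters the induction in two places: it makes
the brackets symmetric, and it ensures that the correction
$\ad(PD\xi)$ does not change them. For non-Abelian $V$ the brackets
have to be modified by terms involving Bernoulli
numbers~\cite{Ba,Bo}, and we do not treat that case here.

\end{document}
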